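\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{sparsethm}{Theorem \ref{thm:sparse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\ph}{\operatorname{PH}}
\newcommand{\ep}{\operatorname{EP}}
\newcommand{\eh}{\operatorname{EH}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\rfn}{\operatorname{RFN}_{\Sigma_1}}
\newcommand{\feps}{F_{\varepsilon_0}}

\title[An Unprovable Equipartition Theorem]{An Equipartition Theorem of Convex Geometry that is Unprovable in Peano Arithmetic}
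\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Paris-Harrington Principle owes its independence from Peano Arithmetic to a largeness condition, which compares the size of a set with the value of one of its elements. We present an independent statement of convex geometry that involves no such condition, and no colouring, numbering or growth rate either: For all $d$ and $m$, every sufficiently big finite set in general position in $\mathbb R^d$ can be split into two or more parts of almost equal size, with at least $m$ points each, so that all parts but one span cyclic polytopes.\\
We show that this is true and equivalent to uniform $\Sigma_1$-reflection for Peano Arithmetic, even if one sets $m=d^2$ and only asks for neighbourly polytopes. The planar case, which concerns convex polygons, is equivalent to the totality of the Ackermann function. For $d=2n+4$ and $m=d^2$ the corresponding $\Sigma_1$-instance has a short proof by $\Sigma_d$-induction, while its proofs by $\Sigma_n$-induction have codes above $\feps(n-1)$ once $n$ is big enough.
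\end{abstract}

\maketitle

We begin with some notions from discrete geometry. A finite set $P\subseteq\mathbb R^d$ is in general position if any $d+1$ or fewer of its points are affinely independent. We call such a set \emph{cyclic} if it has an enumeration in which all increasing $(d+1)$-tuples have the same orientation. Its convex hull is then a cyclic polytope. In the plane the cyclic sets are just the sets in convex position. Any $d+2$ points in general position satisfy an affine dependence, which is unique up to a scalar and has no zero coefficient. The signs of the coefficients will be called the Radon signs of these points. The set $P$ is \emph{neighbourly} if, for any $d+2$ of its points, both signs occur more than $\lfloor d/2\rfloor$ times. Equivalently, any $\lfloor d/2\rfloor$ points of $P$ span a face of its convex hull. Both properties pass to subsets. Cyclic sets are neighbourly, since their Radon signs alternate.

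By an \emph{$m$-equipartition} of a finite set we mean a partition into at least two parts, such that each part has at least $m$ elements and the sizes of the parts differ by at most one. For $d,m\geq 1$ we consider the following statement:
\begin{equation*}
\ep(d,m,N)\quad:\equiv\quad\parbox{8.3cm}{``any set of $N$ points in general position in $\mathbb R^d$ has an $m$-equipartition in which all parts, with at most one exception, are cyclic''}
\end{equation*}
Write $\ep^-(d,m,N)$ for the weaker statement with ``neighbourly'' in place of ``cyclic''. The main result of this paper is as follows:
\begin{equation}\label{eq:main}
\parbox{11cm}{For all $d$ and $m$ the statement $\ep(d,m,N)$ holds whenever $N$ is sufficiently big. Peano Arithmetic does not prove this. It does not even prove the formula $\forall_d\exists_N\ep^-(d,d^2,N)$.}
\end{equation}
More precisely, both assertions are equivalent to the uniform $\Sigma_1$-reflection principle $\rfn(\pa)$, over the theory $\isigma_1$ of $\Sigma_1$-induction. In a fixed dimension $2n$ the principle is provable in $\isigma_{2n}$ but not in $\isigma_n$. We do not know its exact strength for $n\geq 2$. In the plane we can determine it:
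\begin{equation}\label{eq:plane}
\parbox{11cm}{Over $\isigma_1$ the formula $\forall_m\exists_N\ep(2,m,N)$ is equivalent to the totality of the Ackermann function. No primitive recursive function of $m$ bounds the least witness $N$.}
\end{equation}
Freund \cite{freund17} has shown that $\Sigma_1$-instances of the Paris-Harrington Principle have only enormous proofs unless the complexity of induction grows with the arity. His analysis of slow reflection, combined with our lower bounds, yields a geometric counterpart in which the dimension is the only parameter:
\begin{equation}\label{eq:lengths}
\parbox{11cm}{Let $d=2n+4$. A proof of $\exists_N\ep(\overline d,\overline{d^2},N)$ in $\isigma_d$ can be computed from $n$ by a primitive recursive function. If $n$ is big enough then all proofs of this formula in $\isigma_n$ have codes above $\feps(n-1)$.}
\end{equation}

Let us explain what is gained by (\ref{eq:main}). Ever since Paris and Harrington \cite{paris-harrington} one has looked for independent statements that are as close as possible to ordinary finite mathematics. Their own principle asks for a homogeneous set $H$ with $|H|\geq\min H$, so that one number serves both as an element and as a cardinality. Kanamori and McAloon \cite{kanamori-mcaloon} replace this by a condition which compares colours with elements. Other examples concern sequences with a prescribed growth rate \cite{simpson85}, or objects that are generated by a recursive process \cite{kirby-paris,fusible}. In contrast, $\ep(d,m,N)$ speaks about a single unlabelled point set and about a classical property of its subsets. All of its strength comes from the fact that exactly one part may be exceptional. If the number of exceptional parts may depend on $d$ and $m$ then the statement follows from the finite Ramsey theorem, by removing cyclic sets greedily. If no exception is allowed then it is false: A point far below many points of the parabola $y=x^2$ lies in no convex quadrilateral. As far as we know, (\ref{eq:main}) is the first independence result for Peano Arithmetic that concerns convexity in finite point sets. Along the way we will see that the Paris-Harrington Principle itself is equivalent to an equipartition statement without largeness (Theorem \ref{thm:colourings}).

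On the geometric side, the existence of big cyclic subsets goes back to Erd\H{o}s and Szekeres \cite{erdos-szekeres} (see \cite{cordovil-duchet} for higher dimensions). The closest precursor of our principle is the Ramsey-remainder of Erd\H{o}s, Tuza and Valtr \cite{remainder}. They fix $k$ and ask how many points may be left over when a set is decomposed into homogeneous or convex subsets of size at least $k$. We let $k$ depend on the set, and we require a remainder that is about as small as the other parts. Lower bounds of tower type for geometric Ramsey functions are proved in \cite{semialgebraic,emrs,bmp}, by geometric forms of the stepping-up method of Erd\H{o}s and Hajnal. These results bound all homogeneous subsequences by a single number. We need a separate bound for each point, and this bound must hold although vastly bigger cyclic sets exist among the other points. In odd dimensions this is impossible (Remark \ref{rmk:odd}). Our main construction is therefore a stepping-up lemma that raises the dimension by two. We apply it to Cantor normal forms, which we compare as in the combinatorial proofs of the Paris-Harrington theorem by Ketonen and Solovay \cite{ketonen-solovay}, Loebl and Ne\v{s}et\v{r}il \cite{loebl-nesetril}, and Friedman and Pelupessy \cite{friedman-pelupessy}.

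A word on formalization is in order. Whether a set is cyclic or neighbourly depends only on the orientations of its $(d+1)$-tuples. By effective quantifier elimination, any pattern of orientations that is realized in general position is also realized by integer points with primitive recursively bounded coordinates (see \cite{gps} for explicit bounds). In the formal versions of $\ep$ and $\ep^-$ we quantify over integer points below such a bound $B(d,m,N)$, which makes both formulas $\Delta_1$ in $\isigma_1$. We take $B$ generous enough to cover the point sets constructed in this paper, after clearing denominators. The positive results are proved for all rational point sets, so nothing depends on this choice.

The paper is organized as follows: In Section \ref{sect:upper} we derive equipartitions from the Paris-Harrington Principle, which gives the positive halves of our three claims. Section \ref{sect:lower} introduces sparse point sequences. These admit no equipartition of the required kind, and we deduce the negative halves from a theorem on the existence of long sparse sequences. That theorem is proved in Section \ref{sect:construction}.

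\section{Equipartitions via the Paris-Harrington Principle}\label{sect:upper}

In this section we show that the equipartition principle is true, and we determine theories that prove it. Consider a finite set $X$ and a family $\mathcal H$ of subsets of $X$ which is closed under taking subsets. The \emph{rank} of $x\in X$ is the biggest size of a member of $\mathcal H$ that contains $x$. An absorption argument shows that elements of low rank are the only obstacle:

\begin{lemma}\label{lem:absorption}
Let $k,R\geq 1$ and $|X|>k$. Assume that any $R$ elements of $X$ include a member of $\mathcal H$ of size $k+1$, and that at most $k$ elements have rank below $(k+1)^2R$. Then $X$ has a $k$-equipartition in which all parts, with at most one exception, belong to $\mathcal H$.
\end{lemma}
\begin{proof}
As exceptional part take a set $E$ of size $k$ that contains all elements of rank below $(k+1)^2R$. In $X\setminus E$ choose a maximal collection of disjoint members of $\mathcal H$ of size $k+1$, and call them blocks. The set $Z$ of remaining elements satisfies $|Z|<R$. Each $x\in Z$ lies in some $H_x\in\mathcal H$ of size at least $(k+1)^2R$. At least
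\begin{equation*}
(k+1)^2R-k-R\geq (k+1)\cdot kR
\end{equation*}
elements of $H_x$ lie in blocks, so $H_x$ meets at least $kR$ blocks. Since $(k-1)|Z|<kR$ we can assign to each $x\in Z$ a collection of $k-1$ blocks that meet $H_x$, without using any block twice. From each block assigned to $x$ remove one element of $H_x$. These elements and $x$ form a member of $\mathcal H$ of size $k$. What is left of each block is a member of $\mathcal H$ of size $k$ or $k+1$.
\end{proof}

To find a suitable $k$ we use the Paris-Harrington Principle. As in \cite{freund17} we identify $N$ with $\{0,\dots,N-1\}$. We write $\ph(c,m,r,N)$ if every colouring $[N]^r\to c$ has a non-empty homogeneous set $H$ with $|H|\geq m$ and $|H|\geq\min H$. Let $\ph(r)$ abbreviate $\forall_{c,m}\exists_N\ph(c,m,r,N)$. The following is known from \cite[Theorem II.1.9, Section II.2(c)]{hajek-pudlak}:
\begin{equation}\label{eq:ph-proofs}
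\parbox{11cm}{For $r\geq 2$ and any $c$, an $\isigma_{r-1}$-proof of $\forall_m\exists_N\ph(\overline c,m,\overline r,N)$ can be constructed primitive recursively, provably in $\isigma_1$.}
\end{equation}
Thus $\rfn(\isigma_{r-1})$ implies $\ph(r)$, and $\rfn(\pa)$ implies $\forall_{r\geq 2}\ph(r)$, over the base theory $\isigma_1$.

The finite Ramsey theorem provides an increasing primitive recursive function $R$ with the following property, provably in $\isigma_1$: If $r,c\leq k$ then any $c$-colouring of the $r$-element subsets of a set of size $R(k)$ has a homogeneous set of size $k+1$. For the rest of this section we put
\begin{equation*}
g(k):=(k+1)^2\cdot R(k).
\end{equation*}
Define $G_0(x):=x+1$ and $G_{j+1}(x):=G_j^{\lfloor x/2\rfloor}(x)$, where the exponent denotes iteration. This is a variant of the Ackermann hierarchy, so we can fix a number $s$ such that $\isigma_1$ proves $g(x+1)\leq G_s(x)$ for all $x\geq 4$. The next lemma strengthens the largeness condition by an argument from \cite{paris-harrington}. We include it to keep track of arity and colours.

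\begin{lemma}\label{lem:g-large}
The following is provable in $\isigma_1$: Let $r\geq 2$ and assume that we have $\forall_m\exists_N\ph(2(s+1)(c+1),m,r,N)$. Then for each $m$ there is a $K$ such that any $f:[K]^r\to c$ has a non-empty homogeneous set $H$ with $\min H\geq m$ and $|H|\geq g(\min H)$.
\end{lemma}
\begin{proof}
Put $M:=\max\{g(m),2r\}$ and take $K$ with $\ph(2(s+1)(c+1),M+r,r,K)$. Let $h(x)\leq x$ be the biggest $z$ with $g(z)\leq x$, or zero if there is none. Colour a tuple $x_1<\dots<x_r$ by the following three data:
\begin{enumerate}[label=(\roman*)]
\item the truth value of $x_1\geq M$,
\item the biggest $j\leq s$ with $G_j(x_1)\leq x_2$,
\item the value $f(\{h(x_1),\dots,h(x_r)\})$, or a new colour if the $h(x_i)$ are not distinct.
\end{enumerate}
Let $y_1<\dots<y_l$ be homogeneous with $l\geq M+r$ and $l\geq y_1$. We have $y_{l-r+1}\geq M$, so (i) gives $y_1\geq M$. All pairs from $y_1,\dots,y_{l-r+2}$ receive the same $j$ in (ii). In view of $l-r+1\geq y_1/2$ we get
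\begin{equation*}
y_{l-r+2}\geq G_j^{l-r+1}(y_1)\geq G_{j+1}(y_1),
\end{equation*}
which forces $j=s$. For $i<r$ this yields $y_{i+1}\geq g(y_i+1)$ and so $h(y_{i+1})>h(y_i)$. Hence the common value in (iii) is not the new colour. It follows that the set $H:=\{h(y_1),\dots,h(y_l)\}$ has $l$ elements and is homogeneous for $f$. Finally we have $h(y_1)\geq m$ and $l\geq y_1\geq g(h(y_1))$.
\end{proof}

We can now remove the largeness condition from the Paris-Harrington Principle. Let $\eh(c,m,r,N)$ say that for any set $X$ of size $N$ and any colouring $[X]^r\to c$ there is an $m$-equipartition of $X$ in which all parts, with at most one exception, are homogeneous.

\begin{theorem}\label{thm:colourings}
Provably in $\isigma_1$, the following are equivalent for each $r\geq 2$:
\begin{enumerate}[label=(\alph*)]
\item $\ph(r)$,
\item $\forall_{c,m}\exists_K\forall_{N\geq K}\eh(c,m,r,N)$,
\item $\forall_{c,m}\exists_N\eh(c,m,r,N)$.
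\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a) and consider $c$ and $m$. We may suppose $m\geq r,c$. Take $K$ from Lemma \ref{lem:g-large}. Given a colouring of $[X]^r$ with $|X|\geq K$, let $\mathcal H$ be the family of homogeneous sets. Enumerate $X$ as $x_0,x_1,\dots$ in order of weakly increasing rank. The lemma, applied to the first $K$ elements, gives an index $k\geq m$ such that $x_k$ has rank at least $g(k)$. So only $x_0,\dots,x_{k-1}$ can have smaller rank, and Lemma \ref{lem:absorption} yields (b).

Clearly (b) implies (c). Now assume $\eh(c+1,m,r,N)$ with $m>r$. We show $\ph(c,m,r,N-1)$. Extend a given colouring to the set $\{-1,0,\dots,N-2\}$ by assigning a new colour to all tuples that contain $-1$. Take an $m$-equipartition as in $\eh$, with smallest part of size $k$. The part that contains $-1$ is not homogeneous, so it is the exceptional one. It contains at most $k$ natural numbers. Thus some number $\leq k$ lies in a homogeneous part $H$, and we get $|H|\geq k\geq\min H$.
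\end{proof}

Let $\ep(d)$ abbreviate the formula $\forall_m\exists_K\forall_{N\geq K}\ep(d,m,N)$.

\begin{corollary}\label{cor:upper}
The theory $\isigma_1+\rfn(\pa)$ proves $\forall_d\ep(d)$. Furthermore, a primitive recursive function maps each $d\geq 1$ to an $\isigma_d$-proof of $\ep(\overline d)$.
\end{corollary}
\begin{proof}
Enumerate the given point set and colour the increasing $(d+1)$-tuples by their orientation. Homogeneous sets are cyclic, so $\eh(2,m,d+1,N)$ implies $\ep(d,m,N)$. For $c=2$ the proof of Theorem \ref{thm:colourings}(b) only uses the Paris-Harrington Principle with $6(s+1)$ colours. Both claims now follow from (\ref{eq:ph-proofs}).
\end{proof}

In the plane the arity can be reduced from three to two, in the spirit of the argument with cups and caps from \cite{erdos-szekeres}:

\begin{proposition}\label{prop:plane-upper}
The theory $\isigma_1+\ph(2)$ proves $\ep(2)$.
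\end{proposition}
\begin{proof}
Let $m\geq 3$ and take $K$ from Lemma \ref{lem:g-large}, for $r=2$ and $c=g(m)$. Consider a set $P$ of at least $K$ points, and let $\mathcal H$ consist of its cyclic subsets. For $k\geq 3$ any $R(k)$ points include a cyclic set of size $k+1$. Enumerate $P$ as $p_0,p_1,\dots$ in order of weakly increasing rank. By Lemma \ref{lem:absorption} it is enough to find a $k\geq m$ such that $p_k$ has rank at least $g(k)$. If $p_0$ has rank at least $g(m)$ then $k=m$ will do. So assume that its rank is smaller.

Fix a line through $p_0$ that misses all other points. Give colour $0$ to the pairs that contain $p_0$ or are separated by the line. Any other pair can be written as $\{a,b\}$ where $a,b,p_0$ is a counterclockwise triangle. Its colour is the maximal number of vertices of a convex polygon, with vertices in $P$ and in the closed half-plane of $a$ and $b$, on which $a,b,p_0$ are consecutive. This number is below $g(m)$.

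Lemma \ref{lem:g-large} gives a homogeneous set of at least $g(k)$ points with first point $p_k$, for some $k\geq m$. It does not contain $p_0$, and among any three of its points two lie on the same side of the line. So all of them do. List them in counterclockwise order around $p_0$, and consider points $a,b,b'$ in this order. If $a,b,b'$ were a left turn then we could insert $b'$ between $b$ and $p_0$ in any polygon for $\{a,b\}$. The result would be a simple polygon with all angles below $\pi$, hence convex. Thus $\{b,b'\}$ would have a bigger colour than $\{a,b\}$. We conclude that all triples turn right. So the homogeneous set is cyclic, and $p_k$ has rank at least $g(k)$.
\end{proof}

To close this section we observe that only even dimensions can contribute logical strength:

\begin{remark}\label{rmk:odd}
The theory $\isigma_1$ proves that $\ep(d)$ holds for all odd $d$. Indeed, let $p$ be any point of a sufficiently big set, and let $m>d$. The finite Ramsey theorem gives a sequence of $g(m)$ other points in which all $(d+1)$-tuples have the same orientation, and in which all $d$-tuples have the same orientation when $p$ is put in front. Moving $p$ to the back multiplies the latter orientation by $(-1)^d=-1$. So $p$ extends the sequence to a cyclic set at one of its two ends. Hence every point has rank at least $g(m)$, and Lemma \ref{lem:absorption} applies with $k=m$.
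\end{remark}

\section{Unprovability and Lower Bounds on Proof Sizes}\label{sect:lower}

In this section we complete the proofs of claims (\ref{eq:main}) to (\ref{eq:lengths}), up to a geometric construction that is postponed. We first fix our conventions on ordinals, which agree with those of \cite{freund17}. Put $\omega_0^\alpha:=\alpha$ and $\omega_{n+1}^\alpha:=\omega^{\omega_n^\alpha}$, as well as $\omega_n:=\omega_n^1$. If $\omega^\gamma\cdot(k+1)$ is the last summand in the Cantor normal form of a limit ordinal $\alpha<\varepsilon_0$ then $\{\alpha\}(x)$ results by replacing this summand with
\begin{equation*}
\omega^\gamma\cdot k+\omega^\delta\cdot(x+1)\quad\text{if $\gamma=\delta+1$},\qquad\omega^\gamma\cdot k+\omega^{\{\gamma\}(x)}\quad\text{if $\gamma$ is a limit}.
\end{equation*}
The fast-growing hierarchy is given by $F_0(x)=x+1$, by $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, and by $F_\alpha(x)=F_{\{\alpha\}(x)}(x)$ in the limit case. One sets $\feps(x)=F_{\omega_{x+1}}(x)$. The function $F_\omega$ is a version of the Ackermann function. Writing $F\!\downarrow$ for the statement that $F$ is total, we have
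\begin{equation}\label{eq:reflection}
\isigma_1\vdash\forall_{n\geq 1}(F_{\omega_n}\!\downarrow\,\leftrightarrow\rfn(\isigma_n))\quad\text{and}\quad\isigma_1\vdash\feps\!\downarrow\,\leftrightarrow\rfn(\pa).
\end{equation}
For these well-known equivalences see \cite[Proposition 3.1]{freund17} and the remark after \cite[Theorem 3.10]{freund17}.

The \emph{computation} of $F_{\omega_n}(x)$ is the sequence of pairs $(\alpha_j,x_j)$ that starts with $(\alpha_0,x_0)=(\omega_{n+1},x)$, continues with
\begin{equation*}
(\alpha_{j+1},x_{j+1}):=\begin{cases}(\beta,x_j+1)&\text{if $\alpha_j=\beta+1$},\\(\{\alpha_j\}(x_j),x_j)&\text{if $\alpha_j$ is a limit},\end{cases}
\end{equation*}
and ends when $\alpha_j=0$. Here a pair $(\omega^{\beta_1}k_1+\dots+\omega^{\beta_l}k_l,\,y)$ stands for the expression $F_{\beta_1}^{k_1}(\cdots F_{\beta_l}^{k_l}(y)\cdots)$, and each step applies one defining equation. If the computation ends at step $j$ then $F_{\omega_n}(x)$ is defined and equal to $x_j$, provably in $\isigma_1$. We say that it takes at least $L$ steps if $(\alpha_L,x_L)$ exists.

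The maximal coefficient of an ordinal in Cantor normal form is defined by
\begin{equation*}
\mc(0):=0,\qquad\mc(\omega^{\beta_1}k_1+\dots+\omega^{\beta_l}k_l):=\max\{\mc(\beta_1),k_1,\dots,\mc(\beta_l),k_l\}.
\end{equation*}
From $\mc(\{\alpha\}(y))\leq\max\{\mc(\alpha),y+1\}$ we see that any computation satisfies
\begin{equation}\label{eq:control}
x_j\leq x+j\quad\text{and}\quad\mc(\alpha_j)\leq x+j\qquad\text{for $j\geq 1$}.
\end{equation}
In particular, if it does not take at least $L$ steps then $F_{\omega_n}(x)$ is defined and smaller than $x+L$.

Now we describe the point sets that obstruct equipartitions. Given a sequence $p_1,\dots,p_L$ in general position, we call a set $H\subseteq\{1,\dots,L\}$ neighbourly if the set $\{p_a\,|\,a\in H\}$ is. In dimension $2n$ this means that any $2n+2$ of these points have $n+1$ positive and $n+1$ negative Radon signs.

\begin{definition}
A sequence of points in general position is \emph{$m$-sparse} if every non-empty neighbourly set $H$ of indices satisfies $|H|\leq m+\frac12\min H$.
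\end{definition}

\begin{lemma}\label{lem:obstruction}
If there is an $m$-sparse sequence of length at least $N$ in $\mathbb Q^d$ then $\ep^-(d,m',N)$ fails for all $m'\geq 2m+3$.
\end{lemma}
\begin{proof}
Suppose that the first $N$ points have an equipartition as required, and let $k\geq 2m+3$ be the size of its smallest part. If no part is exceptional then declare an arbitrary part to be so. The first index outside the exceptional part is at most $k+2$. It is the minimum of a neighbourly part, so we get $k\leq m+(k+2)/2$. This contradicts $k\geq 2m+3$.
\end{proof}

The heart of the paper is the following result. Its proof occupies Section \ref{sect:construction} and does not use anything from the remainder of the present section.

\begin{sparsethm}
There are a primitive recursive function $e$ and a number $n_1$ such that $\isigma_1$ proves the following:
\begin{enumerate}[label=(\alph*)]
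\item If $n\geq 1$ and the computation of $F_{\omega_n}(x)$ takes at least $L$ steps then there is an $e(n,x)$-sparse sequence of length $L$ in $\mathbb Q^{2n}$.
\item If $n\geq n_1$ and the computation of $\feps(n)$ takes at least $L$ steps then there is a $2n^2$-sparse sequence of length $L$ in $\mathbb Q^{2n+4}$.
\end{enumerate}
\end{sparsethm}

Together with Lemma \ref{lem:obstruction} and (\ref{eq:control}) this gives at once:

\begin{corollary}\label{cor:growth}
The following is provable in $\isigma_1$:
\begin{enumerate}[label=(\alph*)]
\item If $\ep^-(2n,m,N)$ holds with $n\geq 1$ and $m\geq 2e(n,x)+3$ then $F_{\omega_n}(x)$ is defined and smaller than $x+N$.
\item If $\ep^-(d,d^2,N)$ holds with $d=2n+4$ and $n\geq n_1$ then $\feps(n)$ is defined and smaller than $n+N$.
\end{enumerate}
\end{corollary}

We can now establish claim (\ref{eq:main}):

\begin{theorem}\label{thm:main}
The following are equivalent over $\isigma_1$:
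\begin{enumerate}[label=(\alph*)]
\item $\rfn(\pa)$,
\item $\forall_{d,m}\exists_K\forall_{N\geq K}\ep(d,m,N)$,
\item $\forall_d\exists_N\ep^-(d,d^2,N)$.
\end{enumerate}
In particular (b) and (c) are true but unprovable in Peano Arithmetic.
\end{theorem}
\begin{proof}
Corollary \ref{cor:upper} shows that (a) implies (b). As cyclic sets are neighbourly, (b) implies (c). From (c) and Corollary \ref{cor:growth}(b) we learn that $\feps(n)$ is defined for all $n\geq n_1$. The finitely many smaller arguments are covered by $\Sigma_1$-completeness, and (\ref{eq:reflection}) yields (a). The unprovability follows from G\"odel's second incompleteness theorem.
\end{proof}

For fixed dimensions we obtain the following, which includes claim (\ref{eq:plane}):

\begin{theorem}\label{thm:fixed}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each $n\geq 1$ the formula $\forall_m\exists_N\ep^-(\overline{2n},m,N)$ implies $\rfn(\isigma_n)$ over $\isigma_1$. It is provable in $\isigma_{2n}$ but not in $\isigma_n$.
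\item The formulas $\ep(2)$ and $\forall_m\exists_N\ep(2,m,N)$ are both equivalent to $F_\omega\!\downarrow$ over $\isigma_1$. The least $N$ with $\ep(2,m,N)$ has no primitive recursive bound in $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:growth}(a) the formula in (a) implies $F_{\omega_n}\!\downarrow$. Now use (\ref{eq:reflection}), G\"odel's theorem and Corollary \ref{cor:upper}. For the equivalence in (b) it remains to note that $F_\omega\!\downarrow$ implies $\ph(2)$, by (\ref{eq:reflection}) and (\ref{eq:ph-proofs}), and hence $\ep(2)$, by Proposition \ref{prop:plane-upper}. A primitive recursive bound on $N$ would give one on $F_\omega$, by Corollary \ref{cor:growth}(a).
\end{proof}

Our construction will have $e(1,x)=(x+9)^2$. So already for $m=2(x+9)^2+3$ there are planar counterexamples of every size up to $F_\omega(x)-x$.

It remains to consider proofs of single instances. Here we follow the method of \cite{freund17}. Let $\mathbf T$ be the extension of Peano Arithmetic by the slow reflection principle
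\begin{equation*}
\forall_x(\text{``$\feps(x)$ is defined''}\rightarrow\rfn(\isigma_{x+1})).
\end{equation*}
According to \cite[Theorem 3.10]{freund17}, every provably total function $f$ of $\mathbf T$ satisfies
\begin{equation}\label{eq:slow}
f(\feps(n-1))\leq\feps(n)\qquad\text{for all sufficiently big $n$}.
\end{equation}
The first half of claim (\ref{eq:lengths}) holds by Corollary \ref{cor:upper}. The second half is our next result:

\begin{theorem}\label{thm:lengths}
If $n$ is sufficiently big and $d=2n+4$ then every $\isigma_n$-proof of $\exists_N\ep^-(\overline d,\overline{d^2},N)$ or of $\exists_N\ep(\overline d,\overline{d^2},N)$ has a code above $\feps(n-1)$.
\end{theorem}
\begin{proof}
Given $y$, list all sentences of the two stated forms that have a proof with code at most $y$ in some theory $\isigma_{x+1}$ with $\feps(x)\leq y$. This list is primitive recursive in $y$, because the graph of $\feps$ is primitive recursive. Let $f(y)$ be the sum of $y$ and the least witnesses of the listed sentences. Slow reflection shows that these witnesses exist, so $f$ is provably total in $\mathbf T$. Now assume that one of the two sentences for $d=2n+4$, with $n\geq n_1$, has an $\isigma_n$-proof with code at most $y:=\feps(n-1)$. Let $N$ be its least witness. By $y\geq n$ and Corollary \ref{cor:growth}(b) we get
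\begin{equation*}
f(\feps(n-1))\geq n+N>\feps(n).
\end{equation*}
In view of (\ref{eq:slow}) this can happen for finitely many $n$ only.
\end{proof}

\section{Sparse Sequences from Descending Sequences of Ordinals}\label{sect:construction}

The aim of this section is to prove Theorem \ref{thm:sparse}. We will represent ordinals by points, in such a way that the size of a neighbourly set is bounded in terms of the maximal coefficient of its biggest ordinal.

Two remarks apply throughout. First, whenever we take a parameter to be sufficiently big or small we only need to fix the signs of finitely many polynomials in this parameter. A suitable rational value can be read off from their coefficients. Secondly, any points $p_1,\dots,p_L\in\mathbb Q^d$ can be \emph{perturbed} into general position without changing an orientation that is already non-zero. For this one replaces $p_a$ by $p_a+\eta\cdot(a,a^2,\dots,a^d)$ with small $\eta>0$. The relevant determinants are non-zero polynomials in $\eta$, since their leading coefficients are Vandermonde determinants. As a consequence all constructions below are primitive recursive. So are the properties that we verify, and the arguments can be carried out in $\isigma_1$.

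We start in the plane, with a transfinite version of the construction in \cite{erdos-szekeres}:

\begin{lemma}\label{lem:base}
For any ordinals $\omega^\omega>\alpha_1>\dots>\alpha_L$ there are points $p_1,\dots,p_L$ in general position in $\mathbb Q^2$ such that every non-empty neighbourly set $H$ satisfies $|H|\leq(\mc(\alpha_{\min H})+1)^2$.
\end{lemma}
\begin{proof}
For $a<b$ let $E(a,b)$ be the biggest exponent at which the coefficients of $\alpha_a$ and $\alpha_b$ differ. It is the maximum of the numbers $E(i,i+1)$ with $a\leq i<b$. Put
\begin{equation*}
p_a:=\Big(a,\ \sum_{1\leq i<a}t^{L\cdot E(i,i+1)+i}\Big).
\end{equation*}
The slope of the segment $p_ap_b$ is a polynomial in $t$ with positive leading coefficient. Its degree is $L\cdot E(a,b)+i$ for some $i$ with $a\leq i<b$. Let $t$ be sufficiently big and consider $a<b<c$. If $E(a,b)\leq E(b,c)$ then $p_ap_b$ has strictly smaller slope than $p_bp_c$. Otherwise it has strictly bigger slope. In particular the points are in general position.

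Let $H$ be neighbourly, that is, in convex position. We may assume $|H|\geq 2$. Put $a:=\min H$ and $k:=\mc(\alpha_a)$. All exponents of $\alpha_a$ and of the later ordinals are at most $k$. Both the upper and the lower boundary of the convex hull start at $p_a$. Along the upper boundary the slopes decrease, so the values of $E$ on successive edges decrease strictly. Hence there are at most $k+1$ upper edges. Along the lower boundary the values of $E$ increase weakly. Fix $l\leq k$. The edges with value $l$ are consecutive, the edges before them leave the coefficient of $\omega^l$ unchanged, and each edge with value $l$ lowers this coefficient. As the coefficient is at most $k$ in $\alpha_a$ there are at most $k$ such edges. Altogether we get $|H|\leq(k+1)+k(k+1)=(k+1)^2$.
\end{proof}

The next lemma is the stepping-up construction. We think of $i$ as the gap between the indices $i$ and $i+1$. Each gap is labelled by a point of a given configuration, and the new points lie on a piecewise linear curve that bends in the direction of this label. If one projects the curve along one of its secants then the given configuration reappears. It is crucial that points to the left and to the right of the secant reappear with the same sign.

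\begin{lemma}\label{lem:step}
Let $q_1,\dots,q_K$ be in general position in $\mathbb Q^{2n}$. Consider labels $\delta_1,\dots,\delta_{L-1}\in\{1,\dots,K\}$ such that, for all $1\leq a<b\leq L$, the minimum
\begin{equation*}
\delta(a,b):=\min\{\delta_i\,|\,a\leq i<b\}
\end{equation*}
is attained at a single gap $i$. Then there are points $p_1,\dots,p_L$ in general position in $\mathbb Q^{2n+2}$ with the following property: If $H$ is neighbourly for $p_1,\dots,p_L$ and $|H|>2^s$ with $s\geq 1$ then there is a neighbourly set $J$ for $q_1,\dots,q_K$ with $|J|=s$ and $\min J=\delta(\min H,\max H)$.
\end{lemma}
\begin{proof}
Write $v_j:=(1,q_j)\in\mathbb Q^{2n+1}$. Any $2n+1$ of these vectors are linearly independent. With $\varphi_i(x):=\max\{0,x-i-\frac12\}$ and a small $\varepsilon>0$ we put
\begin{equation*}
p_a:=\Big(a,\ \sum_{i=1}^{L-1}\varphi_i(a)\cdot\varepsilon^{\delta_i}\cdot v_{\delta_i}\Big)\in\mathbb Q\times\mathbb Q^{2n+1}.
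\end{equation*}
Consider indices $b<c$ and an index $a$ outside the interval $[b,c]$. Write $a=\lambda_ab+\mu_ac$ with $\lambda_a+\mu_a=1$, and note $\lambda_a\mu_a<0$. The function $\varphi_i$ is convex with a single kink at $i+\frac12$. So the number
\begin{equation*}
\varphi_i(a)-\lambda_a\varphi_i(b)-\mu_a\varphi_i(c)
\end{equation*}
is positive if $\min\{a,b\}\leq i<\max\{a,c\}$, and it is zero otherwise. Abbreviating $j(a):=\delta(\min\{a,b\},\max\{a,c\})$ we obtain
\begin{equation}\label{eq:secant}
p_a-\lambda_ap_b-\mu_ap_c=(0,\ \kappa_a\cdot\varepsilon^{j(a)}\cdot u_a),
\end{equation}
where $\kappa_a>0$ does not depend on $\varepsilon$ and where $u_a$ tends to $v_{j(a)}$ as $\varepsilon\to 0$. We claim that the following holds for sufficiently small $\varepsilon$:
\begin{equation}\label{eq:signs}
\parbox{11cm}{Let $a_1,\dots,a_{2n+2}$ lie outside $[b,c]$, with $j(a_1)<\dots<j(a_{2n+2})$. Then the points $p_{a_1},\dots,p_{a_{2n+2}},p_b,p_c$ are in general position. Their Radon signs are those of $q_{j(a_1)},\dots,q_{j(a_{2n+2})}$, followed by two opposite signs.}
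\end{equation}
To see this let $\sum_l\gamma_lv_{j(a_l)}=0$ be the dependence of the points $q_{j(a_l)}$. All $\gamma_l$ are non-zero. By Cramer's rule there is a linear dependence $\sum_l\gamma_l(\varepsilon)u_{a_l}=0$ in which $\gamma_l(\varepsilon)$ tends to $\gamma_l$. Put $w_l:=\gamma_l(\varepsilon)\cdot\kappa_{a_l}^{-1}\cdot\varepsilon^{-j(a_l)}$. Then (\ref{eq:secant}) yields the affine dependence
\begin{equation*}
\sum_lw_lp_{a_l}-\Big(\sum_lw_l\lambda_{a_l}\Big)p_b-\Big(\sum_lw_l\mu_{a_l}\Big)p_c=0.
\end{equation*}
For small $\varepsilon$ the coefficient $w_l$ has the sign of $\gamma_l$. The two sums in parentheses are dominated by their terms with $l=2n+2$, so they are non-zero and of opposite sign. Moreover the vectors $u_{a_l}$ span $\mathbb Q^{2n+1}$, and $p_c-p_b$ has non-zero first coordinate. Hence our $2n+4$ points affinely span $\mathbb Q^{2n+2}$ and the dependence is unique up to a scalar. As no coefficient vanishes the points are in general position. This proves (\ref{eq:signs}).

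Fix an $\varepsilon$ that works for all of the finitely many choices of indices, and perturb the whole sequence into general position. Radon signs are determined by orientations, so (\ref{eq:signs}) remains valid.

Now let $H$ be neighbourly with $|H|>2^s$. We define sets $H=H_0\supseteq\dots\supseteq H_s$ with $|H_l|>2^{s-l}$. Given $H_{l-1}$, put $j_l:=\delta(\min H_{l-1},\max H_{l-1})$. The single gap at which this minimum is attained cuts $H_{l-1}$ into two non-empty sides. Let $H_l$ be a side of maximal size, and pick $a_l$ on the other side. Uniqueness of the gap gives $j_1<\dots<j_s$. Finally pick $b<c$ in $H_s$. The gap used in step $l$ separates $a_l$ from $b$ and $c$, and all three indices lie in $H_{l-1}$. So $a_l$ is outside $[b,c]$ and we have $j(a_l)=j_l$.

Put $J:=\{j_1,\dots,j_s\}$ and consider any $2n+2$ of its elements. The corresponding indices $a_l$ lie in $H$, as do $b$ and $c$. So the points with these indices have $n+2$ Radon signs of each kind. By (\ref{eq:signs}) the chosen points $q_{j_l}$ have $n+1$ signs of each kind. Thus $J$ is neighbourly, and its minimum is $j_1=\delta(\min H,\max H)$.
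\end{proof}

Each application of the lemma adds one exponential to the ordinals. Define increasing functions $W_n$ by
\begin{equation*}
W_1(k):=(k+1)^2,\qquad W_{n+1}(k):=2^{W_n(k+1)+1}.
\end{equation*}

\begin{proposition}\label{prop:ordinals}
For $n\geq 1$ and any ordinals $\omega_{n+1}>\alpha_1>\dots>\alpha_L$ there are points $p_1,\dots,p_L$ in general position in $\mathbb Q^{2n}$ such that every non-empty neighbourly set $H$ satisfies $|H|\leq W_n(\mc(\alpha_{\min H}))$.
\end{proposition}
\begin{proof}
The case $n=1$ is Lemma \ref{lem:base}. For the step consider a descending sequence below $\omega_{n+2}$, where we may assume $L\geq 2$. Given $a<b$, let $\beta<\omega_{n+1}$ be the biggest exponent at which the coefficients of $\alpha_a$ and $\alpha_b$ differ. Let $k\geq 1$ be the coefficient of $\omega^\beta$ in $\alpha_a$, and put
\begin{equation*}
\Delta(a,b):=\omega\cdot\beta+k.
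\end{equation*}
This ordinal is below $\omega_{n+1}$, which is closed under addition and multiplication. Multiplication by $\omega$ from the left replaces each exponent $\xi$ of $\beta$ by $1+\xi$. Since $\omega^\beta k$ is a summand of $\alpha_a$ we get
\begin{equation}\label{eq:norm}
\mc(\Delta(a,b))\leq\mc(\alpha_a)+1.
\end{equation}
For $a<b<c$ the ordinals $\Delta(a,b)$ and $\Delta(b,c)$ are distinct, and $\Delta(a,c)$ is the bigger of the two. If the two pairs have different exponents $\beta$ then this is clear. If they have the same exponent then its coefficient drops from $\alpha_a$ to $\alpha_b$ and again to $\alpha_c$, which gives $\Delta(a,c)=\Delta(a,b)>\Delta(b,c)$. It follows that $\Delta(a,b)$ is the maximum of the ordinals $\Delta(i,i+1)$ with $a\leq i<b$. The maximum is attained only once, as two such gaps $i<i'$ would yield $\Delta(i,i+1)=\Delta(i+1,i'+1)$.

List the values of $\Delta$ as $\gamma_1>\dots>\gamma_K$. The induction hypothesis gives corresponding points $q_1,\dots,q_K\in\mathbb Q^{2n}$. Define $\delta_i$ by $\gamma_{\delta_i}=\Delta(i,i+1)$, so that we have $\gamma_{\delta(a,b)}=\Delta(a,b)$. Lemma \ref{lem:step} provides points $p_1,\dots,p_L\in\mathbb Q^{2n+2}$. Let $H$ be neighbourly with minimum $a$, and put $s:=W_n(\mc(\alpha_a)+1)+1$. If we had $|H|>2^s$ then there would be a neighbourly set $J$ of size $s$ with $\gamma_{\min J}=\Delta(a,\max H)$. By (\ref{eq:norm}) this contradicts the induction hypothesis. So we have $|H|\leq 2^s=W_{n+1}(\mc(\alpha_a))$.

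To formalize the induction in $\isigma_1$ one first computes the successive lists of $\Delta$-values, down to the level of $\omega^\omega$. One then builds the point sequences in the opposite order, by primitive recursion.
\end{proof}

For a sparse sequence the bound $W_n(\mc(\alpha_a))$ must grow more slowly than the index $a$. We achieve this by padding with counters, an idea that goes back to Harvey Friedman (see \cite{simpson85}). Put
\begin{equation*}
e(n,x):=W_n(x+n+7).
\end{equation*}

\begin{proposition}\label{prop:slow}
Let $n\geq 1$. If there are ordinals $\omega_{n+1}>\alpha_1>\dots>\alpha_L$ with $\mc(\alpha_j)\leq x+j$ for all $j$ then there is an $e(n,x)$-sparse sequence of length $L$ in $\mathbb Q^{2n}$.
\end{proposition}
\begin{proof}
For $k\geq 2$ let $T_i(k)$ be the number of ordinals $\xi<\omega_i^3$ with $\mc(\xi)\leq k$. We have $T_1(k)=(k+1)^3$ and $T_{i+1}(k)=(k+1)^{T_i(k)}$. Let us show
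\begin{equation}\label{eq:counting}
T_n(k)\geq 2\cdot W_n(k+1)\qquad\text{for $k\geq\max\{n,7\}$}.
\end{equation}
We verify $T_i(k)\geq 2W_i(k+1+n-i)$ by induction on $i=1,\dots,n$. The base holds by $(k+1)^3\geq 8(k+1)^2\geq 2(k+n+1)^2$. In the step we write $w:=W_i(k+1+n-i)$ and get $T_{i+1}(k)\geq 4^{2w}\geq 2^{w+2}=2W_{i+1}(k+n-i)$.

Now put $y:=x+n+6$ and $\lambda:=\omega_n^3<\omega_{n+1}$. For $j=1,\dots,L$ we form a block that lists the ordinals
\begin{equation*}
\lambda\cdot\alpha_j+\xi\qquad\text{with $\xi<\lambda$ and $\mc(\xi)\leq y+j$}
\end{equation*}
in descending order. The concatenation of the blocks is a descending sequence below $\omega_{n+1}$, of length at least $L$. Multiplication by $\lambda$ replaces each exponent $\beta$ of $\alpha_j$ by $\omega_{n-1}^3+\beta$, so we have $\mc(\lambda\cdot\alpha_j)\leq x+j+3$. The exponents of $\xi$ are smaller than all of these exponents. Hence all ordinals in block $j$ have maximal coefficient at most $y+j$.

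Take the points from Proposition \ref{prop:ordinals} and let $H$ be neighbourly and non-empty. If $\min H$ lies in the first block then we have $|H|\leq W_n(y+1)=e(n,x)$. If it lies in block $j+1$ then it comes after the $T_n(y+j)$ entries of block $j$, and (\ref{eq:counting}) gives
\begin{equation*}
|H|\leq W_n(y+j+1)\leq\tfrac12\,T_n(y+j)\leq\tfrac12\min H.
\end{equation*}
So the first $L$ points are as required.
\end{proof}

This already implies that the equipartition principle is unprovable in Peano Arithmetic. However, $e(n,x)$ is a tower of height about $n$. To reduce it to a quadratic function we put one sparse sequence in front of another. We use double lexicographic liftings, whose effect on neighbourliness is known from the work of Padrol \cite{padrol}.

\begin{lemma}\label{lem:concatenate}
Let $X$ be an $m$-sparse and $Y$ an $m'$-sparse sequence in $\mathbb Q^{2n}$, with $|X|\geq 2m'+4$. Then there is an $(m+2n+5)$-sparse sequence of length $|X|+|Y|$ in $\mathbb Q^{2n+2}$.
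\end{lemma}
\begin{proof}
Given points $y_1,y_2,\dots$ in general position in $\mathbb Q^d$ and signs $\sigma_i=\pm1$, their \emph{lifting} consists of the points $(y_i,\sigma_it^i)\in\mathbb Q^{d+1}$ for a sufficiently big $t$. It is in general position, because the dependence of $d+2$ points $y_i$ fails in the new coordinate. Let us determine the Radon signs for indices $i_1<\dots<i_{d+3}$. The affine dependences of the original points are spanned by the dependence $w$ of the first $d+2$ points and some dependence $w'$ with $w'_{d+3}=1$. The lifted points have the dependence
\begin{equation*}
w+\eta\cdot w'\qquad\text{with}\qquad\eta=-\frac{\sum_lw_l\sigma_{i_l}t^{i_l}}{\sum_lw'_l\sigma_{i_l}t^{i_l}}.
\end{equation*}
As $t\to\infty$ we have $\eta\to 0$. So the first $d+2$ Radon signs are the original ones. The last sign is that of $\eta$, which is $-\sigma_{i_{d+2}}\sigma_{i_{d+3}}$ times the sign before it.

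Lift $X$ and $Y$ twice, with all $\sigma_i$ positive, and call the results $X''$ and $Y''$. This appends two opposite Radon signs. So if a set is neighbourly after the liftings then, without its two biggest elements, it was neighbourly before. Thus $X''$ is $(m+2)$-sparse and $Y''$ is $(m'+2)$-sparse.

When we lift $Y$ we include one further point at the end of the sequence, and we give it the sign $-1$ in the second lifting. Call the resulting point $z$. Then $z$ and $2n+4$ points of $Y''$ never form a neighbourly set. Indeed, we can complete the first $2n+3$ of these points either by the last one or by $z$. The two lists of Radon signs differ in their final entry only, so they cannot both have $n+2$ positive entries.

Replace $z$ by a homothetic copy of $X''$. Take it so close to $z$ that each of its points has the same orientations as $z$ with respect to the points of $Y''$. List the copy first and $Y''$ afterwards, and perturb into general position. Let $H$ be neighbourly and non-empty. If $H$ meets the copy then it contains at most $2n+3$ indices from $Y''$, and we get
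\begin{equation*}
|H|\leq m+2+\tfrac12\min H+2n+3.
\end{equation*}
Otherwise we have $|H|\leq m'+2+\frac12(\min H-|X|)\leq\frac12\min H$.
\end{proof}

We now have all ingredients for the result that was used in the previous section:

\begin{theorem}\label{thm:sparse}
There are a primitive recursive function $e$ and a number $n_1$ such that $\isigma_1$ proves the following:
\begin{enumerate}[label=(\alph*)]
\item If $n\geq 1$ and the computation of $F_{\omega_n}(x)$ takes at least $L$ steps then there is an $e(n,x)$-sparse sequence of length $L$ in $\mathbb Q^{2n}$.
\item If $n\geq n_1$ and the computation of $\feps(n)$ takes at least $L$ steps then there is a $2n^2$-sparse sequence of length $L$ in $\mathbb Q^{2n+4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from (\ref{eq:control}) and Proposition \ref{prop:slow}.

For (b) put $l_n:=2e(n+1,n)+4$. This is primitive recursive in $n$, so there is a number $n_0\geq 1$ such that $\isigma_1$ proves $n+l_{n+1}\leq F_{n_0}(n)$ for all $n\geq 1$. If $n\geq n_0$ and $\feps(n)$ is defined then we have $\feps(n)\geq F_\omega(n)\geq F_{n_0}(n)$. These monotonicity properties are provable in $\isigma_1$ (see \cite[Section 2]{slow-consistency}). By (\ref{eq:control}) it follows that the computation of $\feps(n)=F_{\omega_{n+1}}(n)$ takes at least $l_{n+1}$ steps, for all $n\geq n_0$.

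Define $m_{n_0}:=l_{n_0}$ and $m_{n+1}:=m_n+2n+7$. By recursion on $n\geq n_0$ we construct an $m_n$-sparse sequence $X_n$ of length $l_n$ in $\mathbb Q^{2n+2}$. For $X_{n_0}$ any $l_{n_0}$ points in general position will do. Suppose that $X_n$ is given and that the computation of $\feps(n)$ takes at least $L$ steps. Part (a) provides an $e(n+1,n)$-sparse sequence $Y$ of length $L$ in $\mathbb Q^{2n+2}$. Apply Lemma \ref{lem:concatenate} to $X_n$ and $Y$, and keep the first $L$ points. The result is an $m_{n+1}$-sparse sequence of length $L$ in $\mathbb Q^{2n+4}$. For $L=l_{n+1}$ this gives $X_{n+1}$. For arbitrary $L$ it gives claim (b), because $m_{n+1}=n^2+O(n)$ is at most $2n^2$ for all $n$ above some bound $n_1\geq n_0$.
\end{proof}

We conclude with the question that our results leave open. The proof of Corollary \ref{cor:upper} uses one level of induction for each dimension, while Lemma \ref{lem:step} gains one level for every two dimensions. Is $\ep(\overline{2n})$ equivalent to $\rfn(\isigma_n)$ for all $n\geq 1$, as it is for $n=1$?

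\end{document}
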